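\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\PSub}{\mathrm{PSub}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\title[Periodicity by inclusion--exclusion]{Periodicity for moduli spaces of
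disconnected submanifolds by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gu\`es's theorem on the moduli space of $n$ disjoint
copies of a closed $p$-manifold in an $m$-manifold $M$, for
$p\le\frac{m-2}2$. Its homology is stable in $n$ if $M$ is open. If $M$ is
closed, its cohomology is stable over $\Q$ and periodic over $\F_\ell$. The
proof uses Sard's theorem, an inclusion--exclusion complex and homological
stability for the symmetric groups. It needs neither multiple disjunction nor
the theory of $\FI$-modules, and it improves all the ranges. We also correct
two points in the original statement of periodicity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a connected smooth $m$-manifold and $P$ a nonempty closed smooth
$p$-manifold. Since $P$ is closed, $p$ is also its handle dimension. Fix an
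embedding $e$ of $P$ in a ball of $M$, and let $X$ be the path component of
$e(P)$ in the space of submanifolds $\Emb(P,M)/\Diff(P)$. We study the spaces
\[
\PSub_n=\{(x_1,\dots,x_n)\in X^n : x_a\cap x_b=\varnothing\text{ for }a\ne b\},
\qquad \Sub_n=\PSub_n/S_n .
\]
For $p\le\frac{m-2}2$ they are path connected (see Section \ref{sec:conn}).
Thus $\Sub_n$ is the component of $\Emb(P\times\ul n,M)/(\Diff(P)\wr S_n)$
containing $n$ stacked copies of $e$, which is written
$\Sub_{e_n}(P\times n,M)$ in \cite{Gues}.

\subsection*{Homological stability}
When $P$ is a point, $\Sub_n$ is the unordered configuration space of $M$.
McDuff \cite{McDuff} and Segal \cite{Segal} proved that its homology
stabilizes if $M$ is open. For closed $M$, Church \cite{Church} obtained
stability over $\Q$, and Nagpal \cite{Nagpal} eventual periodicity over
$\F_\ell$. Palmer \cite{Palmer} extended the open case to submanifolds with
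$p\le\frac{m-3}2$. Gu\`es \cite{Gues} then extended all three results to
$p\le\frac{m-2}2$, and it is his theorem that we reprove.

Two kinds of maps are involved. If $M$ is open, choose an embedding
$\phi:M\to M$ isotopic to the identity and a submanifold $x_0\in X$ disjoint
from $\phi(M)$. Palmer's \emph{stabilization map} $s:\Sub_n\to\Sub_{n+1}$
applies $\phi$ and adds $x_0$. For any $M$, summing over the ways of forgetting
$j$ submanifolds gives a \emph{transfer}
$t^{[j]}:H^d(\Sub_n)\to H^d(\Sub_{n+j})$.

\begin{thmalpha}\label{main}
Assume $p\le\frac{m-2}2$. Let $R$ be a principal ideal domain, let $d\ge0$, and
put
\[
N=\begin{cases}
d&\text{if $p\le\frac{m-3}2$ and $2$ is invertible in $R$,}\\
2d&\text{otherwise.}
\end{cases}
\]
The following hold for every $n\ge N$.
\begin{enumerate}
\item For $M$ open, $s:H_d(\Sub_n;R)\to H_d(\Sub_{n+1};R)$ is an isomorphism.
\item For $M$ closed and $R=\F_\ell$, let $T$ be the least power of the prime
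$\ell$ with $T>N$. The normalized transfer of Section \ref{sec:closed} is an
isomorphism
\[
H^d(\Sub_n;\F_\ell)\longrightarrow H^d(\Sub_{n+T};\F_\ell).
\]
The transfer $t^{[T]}$ itself is an isomorphism whenever the integers
$\binom{n-w+T}{T}$, for $0\le w\le N$, are prime to $\ell$.
\item For $M$ closed and $R=\Q$, the transfer
$H^d(\Sub_n;\Q)\to H^d(\Sub_{n+1};\Q)$ is an isomorphism.
\end{enumerate}
\end{thmalpha}

The table compares the lower bounds on $n$ with those in the main theorem of
\cite{Gues}. The entry $2d$ at the top left is Palmer's range.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cc|cc}
&\multicolumn{2}{c|}{p\le\frac{m-3}2}&\multicolumn{2}{c}{p=\frac{m-2}2}\\
&\text{Gu\`es}&\text{here}&\text{Gu\`es}&\text{here}\\ \hline
M\text{ open},\ \Z&2d+1&2d&2d+3&2d\\
M\text{ open},\ \Z[\frac12]&d+1&d&2d+3&2d\\
M\text{ closed},\ \F_\ell&4d+3&2d\ \ (d\text{ for odd }\ell)&8d+11&2d\\
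M\text{ closed},\ \Q&2d+2&d&4d+6&2d
\end{array}
\]

Part (2) departs from the wording of \cite{Gues} in two places, where that
wording is false.
\begin{itemize}
\item The transfer is said there to be an isomorphism for all large $n$. On
$H^0=\F_\ell$, however, it is multiplication by $\binom{n+T}T$, which vanishes
whenever $\ell T$ divides $n+T$. To get isomorphisms for all large $n$ one has
to remove such binomial factors, and this is what our normalization does.
\item The period is said to satisfy $T\le2d+1$, or $T\le4d+5$ if
$p=\frac{m-2}2$. For large $\ell$ this forces $T=1$. But for points in $S^2$
one has $H_1(\Sub_n;\Z)=\Z/(2n-2)$ for $n\ge2$, so $H^1(\Sub_n;\F_{11})$ is
nonzero exactly when $11$ divides $n-1$. The argument in
\cite[Proposition 3.13]{Gues} actually takes $T$ to be the least power of
$\ell$ \emph{exceeding} the linear bound, and this is how the statement should
be read. Our period divides that one, since $N\le 2d$.
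\end{itemize}

\subsection*{Outline and strategy}
The idea is to let the submanifolds intersect, and to correct for the
intersections by inclusion--exclusion.
\begin{enumerate}
\item We replace the chains on $\PSub_n$ by a complex of chains on $X^n$
decorated with graphs, whose edges record intersections. By general position,
graphs with $k$ non-isolated vertices contribute only in degrees at least
$\frac k2(m-2p-1)$.
\item We divide by $S_n$ and filter by $k$. In the graded pieces, the other
$n-k$ submanifolds are unconstrained. They form the homotopy quotient of
$X^{n-k}$ by $S_{n-k}$, for which stability is classical.
\item For open $M$, stability follows at once. For closed $M$, the filtration
gives a complex computing $H^d(\Sub_n)$ in which $n$ appears only through
binomial coefficients. Periodicity and rational stability are read off from
these.
\end{enumerate}

\subsection*{Related works}
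The proof in \cite{Gues} combines Goodwillie and Klein's multiple disjunction
theorem \cite{GK}, the higher Blakers--Massey theorem, bounds on
$\FI$-homology, the periodicity theorem of Nagpal and Snowden \cite{NS}, and
Postnikov towers. An easier disjunction lemma suffices there if
$p\le\frac{m-3}2$ \cite[Remark 1.7]{Gues}, and a shorter proof of multiple
disjunction is announced in \cite{Report}. Both simplify only the first
ingredient. We use none of the five.

Our tools have well-known antecedents. For configurations of points, the graph
complex is due to Bendersky and Gitler \cite{BG}. Church \cite{Church},
Petersen \cite{Petersen} and Tosteson \cite{Tosteson} prove representation
stability from related spectral sequences, by counting the points involved in
collisions. The reduction from graphs to forests is the one behind Whitney's
broken circuit theorem \cite{Whitney} and Penrose's estimate for the Mayer
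expansion \cite{Penrose}. The slope of Proposition \ref{prop:Q} also appears,
over $\Q$ and for $M=\R^m$, in work of Buryak \cite{Buryak}, which relies on
embedding calculus. The idea of deriving periodicity from the divided power
algebra and Dold's lemma \cite{Dold} belongs to Nagpal and Snowden \cite{NS}.
We apply it directly to cochains.

\subsection*{Notations}
Put $\ul n=\{1,\dots,n\}$ and $c=m-2p\ge2$. Let $\lambda=1$ if $c\ge3$ and $2$
is invertible in $R$, and $\lambda=\frac12$ otherwise. Thus
\[
\lambda N=d\qquad\text{and}\qquad\lambda\le\tfrac{c-1}2 .
\]
We write $C_*$ for singular chains with coefficients in $R$. A complex is
\emph{$a$-connective} if its homology vanishes in degrees $<a$. For bounded
below complexes of free $R$-modules, connectivities add under tensor product.
For bounded below complexes of free modules over a group ring, taking
coinvariants preserves connectivity and quasi-isomorphisms.

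A \emph{graph} $G$ on a finite set $S$ is a set of two-element subsets of $S$,
so $|G|$ is its number of edges. A vertex is \emph{isolated} if it lies on no
edge. Spaces with a negative index are empty.

\section{Connectivity estimates from general position}\label{sec:conn}

For an edge $\eps=\{a,b\}$, let $\Delta_\eps\subset X^n$ be the closed subset
where $x_a$ meets $x_b$. For a graph $G$ on $\ul n$, put
$\Delta_G=\bigcap_{\eps\in G}\Delta_\eps$, with $\Delta_\varnothing=X^n$. The
next lemma is our only geometric input.

\begin{lemma}\label{lem:sard}
If $F$ is a forest on $\ul n$ and $U\subset X^n$ is open, then
$H_i(U,U\setminus\Delta_F)=0$ for $i<c|F|$.
\end{lemma}

\begin{proof}
It suffices to deform every map of pairs
$g:(D^i,\partial D^i)\to(U,U\setminus\Delta_F)$ with $i<c|F|$ off $\Delta_F$.
The projection $\Emb(P,M)\to\Emb(P,M)/\Diff(P)$ is a fibre bundle \cite{BF}.
So the coordinates of $g$ lift to families of embeddings
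$g_a:D^i\times P\to M$, which we make smooth by a small homotopy. Their images
lie in a compact set $Z$.

Choose compactly supported vector fields $\xi_1,\dots,\xi_q$ spanning $TM$
along $Z$. For $v\in\R^q$, let $\varphi_v$ be the time-one flow of the
corresponding linear combination. If $O\subset\R^q$ is a small enough open ball
around $0$, then $v\mapsto\varphi_v(z)$ is a submersion on $O$ for each
$z\in Z$, and for all $(v_1,\dots,v_n)\in O^n$ the families $\varphi_{v_a}g_a$
define a map of pairs homotopic to $g$. This map sends an interior point $u$ of
$D^i$ into $\Delta_F$ exactly when the system
\[
\varphi_{v_a}g_a(u,y_{ab})=\varphi_{v_b}g_b(u,y_{ba}),\qquad\{a,b\}\in F,
\]
has a solution $y\in P^{2|F|}$.

As $F$ is a forest, its edges can be listed so that each has an endpoint $b$
lying on no earlier edge. Varying $v_b$ moves one side of the equation of that
edge submersively and does not affect the earlier equations. Hence the system
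is transverse, and its solutions $(v,u,y)$ form a manifold of dimension
\[
nq+i+2p|F|-m|F|<nq .
\]
By Sard's theorem this manifold does not project onto $O^n$. Any point outside
the image gives the required deformation.
\end{proof}

As $c\ge2$, removing the sets $\Delta_\eps$ from $X^n$ one at a time does not
change $H_0$. So $\PSub_n$ is path connected, as claimed in the introduction.

To make the symmetric groups act freely, we label the submanifolds by distinct
points of $\R^\infty$. For a finite set $S$, let $K_S$ be the contractible
space of injections $S\to\R^\infty$, and put $Y_S=X^S\times K_S$. From now on
$\Delta_\eps$ and $\Delta_G$ denote the preimages of these sets in $Y_S$. We
abbreviate the subscript $\ul n$ to $n$.

\begin{defn}
Let $\Lambda_S$ be the exterior algebra with one generator $\omega_\eps$ of
degree $-1$ for each two-element subset $\eps\subset S$. We regard it as a
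complex whose differential is left multiplication by $\sum_\eps\omega_\eps$. It
has a basis of monomials $\omega_G$, defined up to sign and indexed by the
graphs on $S$. Let $\wt E_S$ be the quotient of the complex
$\Lambda_S\otimes C_*(Y_S)$ by the relations
\[
\omega_G\otimes y=0\quad\text{if the singular simplex $y$ misses $\Delta_\eps$
for some $\eps\in G$.}
\]
These relations span a subcomplex, since the condition persists when we enlarge
$G$ or pass to a face of $y$. Let $\wt Q_S\subset\wt E_S$ be the subcomplex
spanned by the $\omega_G\otimes y$ for which $G$ has no isolated vertex.
\end{defn}

For graphs $F$ and $D$ on $S$ with no common edge, let $E(F,D)$ be the
subquotient complex of $\wt E_S$ spanned by the $\omega_G\otimes y$ with
$F\subset G\subset F\cup D$.

\begin{lemma}[Inclusion--exclusion]\label{lem:IE}
Let $U=Y_S\setminus\bigcup_{\eps\in D}\Delta_\eps$. The elements
$\omega_F\otimes y$, with $y$ a simplex of $U$, span a subcomplex of $E(F,D)$
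whose inclusion is a quasi-isomorphism. Consequently
\[
H_i(E(F,D))\cong H_{i+|F|}(U,U\setminus\Delta_F).
\]
\end{lemma}

\begin{proof}
They span a subcomplex because $\omega_\eps\omega_F\otimes y=0$ for $\eps\in D$
and $y$ in $U$. Filter by the dimension of $y$; this filtration is finite in
each degree. The associated graded of $E(F,D)$ has one summand for each simplex
$y$ that meets $\Delta_\eps$ for every $\eps\in F$. Up to a shift, this summand
is the exterior algebra on those $\omega_\eps$, $\eps\in D$, for which $y$
meets $\Delta_\eps$, and its differential is multiplication by their sum. It is
acyclic unless there is no such $\eps$, that is, unless $y$ lies in $U$. This
proves the first claim.

The subcomplex is a shift of $C_*(U)/\sum_{\eps\in F}C_*(U\setminus\Delta_\eps)$.
The open sets $U\setminus\Delta_\eps$ cover $U\setminus\Delta_F$, so the second
claim follows from the theorem on small simplices.
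\end{proof}

Taking $F$ empty and $D$ the complete graph, we obtain quasi-isomorphisms
\begin{equation}\label{eq:model}
C_*(\PSub_n)\xleftarrow{\ \simeq\ }C_*(\PSub_n\times K_n)
\xrightarrow{\ \simeq\ }\wt E_n .
\end{equation}

\begin{prop}\label{prop:Q}
The complex $\wt Q_k$ is $\frac{(c-1)k}2$-connective, and hence
$\lambda k$-connective.
\end{prop}

\begin{proof}
Let $Q(F,D)\subset E(F,D)$ be the subcomplex spanned by the graphs on $\ul k$
without isolated vertices. We show by induction on $|D|$ that it is
$\frac{(c-1)k}2$-connective whenever $F$ is a forest. The proposition is the
case where $F$ is empty and $D$ is complete.

If $F\cup\{\eps\}$ is a forest for some $\eps\in D$, we conclude by induction
from the exact sequence
\[
0\to Q(F\cup\{\eps\},D\setminus\{\eps\})\to Q(F,D)\to
Q(F,D\setminus\{\eps\})\to0 .
\]
Otherwise the endpoints of each edge of $D$ are already joined by a path in
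$F$; this includes the case $D=\varnothing$. All graphs between $F$ and
$F\cup D$ then have the same isolated vertices as $F$. If $F$ has an isolated
vertex, then $Q(F,D)=0$. If it has none, then $|F|\ge\frac k2$ and
$Q(F,D)=E(F,D)$, which is $(c|F|-|F|)$-connective by Lemmas \ref{lem:IE} and
\ref{lem:sard}, since $K_k$ is contractible.
\end{proof}

\section{The filtration step}

We now divide by the symmetric groups. Put
\[
E_n=(\wt E_n)_{S_n},\qquad Q_n=(\wt Q_n)_{S_n},\qquad B_n=Y_n/S_n .
\]
The group $S_n$ acts freely on $Y_n$ and on $\PSub_n$. Hence $\wt Q_n$ and the
complexes in \eqref{eq:model} are bounded below complexes of free
$R[S_n]$-modules. It follows that $Q_n$ is $\lambda n$-connective and that
\begin{equation}\label{eq:unordered}
H_*(E_n)\cong H_*(\Sub_n).
\end{equation}

\emph{Transfers.} For $S'\subset S$ there is a forgetful chain map
$\wt E_S\to\wt E_{S'}$. It projects $Y_S$ to $Y_{S'}$ and kills the
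$\omega_\eps$ with $\eps\not\subset S'$. Summing over the subsets of $\ul n$ of
size $n-j$ gives a chain map $\tau_j:E_n\to E_{n-j}$. The same recipe defines
$\tau_j$ on $C_*(B_n)$ and on $C_*(\Sub_n)$, where it is dual to the transfer
$t^{[j]}$. The maps \eqref{eq:model} commute with forgetting, so
\eqref{eq:unordered} respects transfers. Counting subsets gives, on chains,
\begin{equation}\label{eq:divided}
\tau_0=1,\qquad\tau_i\tau_j=\tbinom{i+j}i\tau_{i+j}.
\end{equation}

\emph{Stabilization.} If $M$ is open, take $\phi$ and $x_0$ as in the
introduction. If $M$ is closed, take $\phi=\mathrm{id}$ and any $x_0\in X$. Let
$\psi:Y_S\to Y_S$ apply $\phi$ to the submanifolds and
$(z_1,z_2,\dots)\mapsto(\exp z_1,z_2,\dots)$ to the labels. Both embeddings are
isotopic to the identity, so $\psi$ is homotopic to the identity as a self-map
of each pair $(Y_S,Y_S\setminus\Delta_G)$. Filtering by $|G|$ and using Lemma
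\ref{lem:IE} with $D=\varnothing$, we see that $\psi$ induces a
quasi-isomorphism $Q_k\to Q_k$.

Let $s:Y_n\to Y_{n+1}$ apply $\psi$ and append $x_0$ with the label $0$. This
induces a map $s:B_n\to B_{n+1}$, \emph{even when $M$ is closed}. When $M$ is
open, the new submanifold meets no other. In that case
$\omega_G\otimes y\mapsto\omega_G\otimes sy$ is a chain map
$s:E_n\to E_{n+1}$, which corresponds to Palmer's map under
\eqref{eq:unordered}.

Let $E_n^{\ge k}\subset E_n$ be the subcomplex spanned by the graphs with at
least $k$ non-isolated vertices, and put
$\gr^kE_n=E_n^{\ge k}/E_n^{\ge k+1}$. This filtration is finite. It is
preserved by the $\tau_j$, and also by $s$ if $M$ is open.

\begin{prop}\label{prop:gr}
There are quasi-isomorphisms
\[
\gr^kE_n\longrightarrow Q_k\otimes C_*(B_{n-k})
\]
which carry $\tau_j$ to $1\otimes\tau_j$ and, if $M$ is open, $s$ to
$\psi\otimes s$.
\end{prop}

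\begin{proof}
Before taking coinvariants, the $k$-th graded piece is a direct sum of
complexes $\wt E_n[A]$, indexed by the $k$-element subsets $A\subset\ul n$.
Here $\wt E_n[A]$ is spanned by the graphs whose set of non-isolated vertices
is $A$. The projection $Y_n\to Y_A\times Y_{\ul n\setminus A}$ and the
Alexander--Whitney map define a chain map
\[
\wt E_n[A]\longrightarrow\wt Q_A\otimes C_*(Y_{\ul n\setminus A}).
\]
Filter both sides by $|G|$. By Lemma \ref{lem:IE} with $D=\varnothing$, the map
on the summand of $G$ is, up to a shift and quasi-isomorphism,
\[
C_*(Y_n,Y_n\setminus\Delta_G)\longrightarrow
C_*(Y_A,Y_A\setminus\Delta_G)\otimes C_*(Y_{\ul n\setminus A}).
\]
This is a quasi-isomorphism by the Eilenberg--Zilber theorem, because
$\Delta_G$ only constrains the submanifolds indexed by $A$ and the spaces of
labels are contractible.

The group $S_n$ permutes the subsets $A$ transitively, with stabilizer
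$S_k\times S_{n-k}$, so taking coinvariants gives the required
quasi-isomorphism. Forgetting a set $J$ of vertices kills $\wt E_n[A]$ if $J$
meets $A$, and otherwise affects only the factor $Y_{\ul n\setminus A}$. The
map $s$ acts by $\psi$ on the factor $Y_A$ and by $s$ on the other factor. The
two compatibilities now follow from the naturality of the Alexander--Whitney
map.
\end{proof}

We need two classical facts about the spaces $B_n$. The first rests on
homological stability for the symmetric groups, which is the only stability
theorem that we quote.

\begin{thm}\label{thm:nakaoka}
The map $H_i(S_n)\to H_i(S_{n+1})$ is an isomorphism for $i\le\frac n2$ with
coefficients in $\Z$, and for $i\le n$ with coefficients in $\Z[\frac12]$.
\end{thm}

The first statement is Nakaoka's \cite{Nakaoka}. The second is
\cite[Theorem 1.4]{KM15} for a Euclidean space of large dimension; see also
\cite{CP}. By universal coefficients, the complex $C_*(BS_n,BS_{n-1})$ is
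therefore $\lambda n$-connective for all $n\ge0$.

\begin{lemma}\label{lem:B}
The cone of $s:C_*(B_{n-1})\to C_*(B_n)$ is $\lambda n$-connective.
\end{lemma}

\begin{proof}
The space $B_n$ is the homotopy quotient $(X^n)_{hS_n}$, and $s$ is homotopic
to the map induced by appending $x_0$. We may thus replace $X$ by a weakly
equivalent CW complex whose only vertex is $x_0$. Its cellular chain complex is
$R\oplus L$, with $L$ free and concentrated in degrees $\ge1$. Expanding
$(R\oplus L)^{\otimes n}$ and applying Shapiro's lemma gives
\[
C_*(B_n)\simeq\bigoplus_{j=0}^n(L^{\otimes j})_{hS_j}\otimes C_*(BS_{n-j}),
\]
where $s$ is induced by the inclusions $S_{n-1-j}\subset S_{n-j}$. The $j$-th
summand of the cone is $(j+\lambda(n-j))$-connective, and $\lambda\le1$.
\end{proof}

For the second fact, observe that a set of forgotten submanifolds either avoids
the newly added one or contains it. On $C_*(B_n)$ this gives
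$\tau_js=s\tau_j+\psi\tau_{j-1}$ for $j\ge1$. On $H_*(B_n)$ we therefore have
\begin{equation}\label{eq:leibniz}
\tau_js=s\tau_j+\tau_{j-1}\qquad(j\ge1).
\end{equation}
For the same reason, \eqref{eq:leibniz} holds on $H_*(\Sub_n)$ when $M$ is
open.

\begin{lemma}[Dold \cite{Dold}]\label{lem:dold}
Let $A_n$ be modules, zero for $n<0$, with maps $s:A_n\to A_{n+1}$ and
$\tau_j:A_n\to A_{n-j}$ satisfying $\tau_0=1$ and \eqref{eq:leibniz}. Put
$\ol A_w=A_w/sA_{w-1}$. Then $s$ is injective, and the map
\[
\Phi_n:A_n\longrightarrow\bigoplus_{w=0}^n\ol A_w,\qquad
a\longmapsto(\ol{\tau_{n-w}a})_w,
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Relation \eqref{eq:leibniz} gives $\Phi_ns=(\Phi_{n-1},0)$. By induction, $s$
is injective and $\Phi_n$ maps $sA_{n-1}$ isomorphically onto
$\bigoplus_{w<n}\ol A_w$. On the quotients, $\Phi_n$ induces the identity of
$\ol A_n$.
\end{proof}

\section{From the filtration to stability and periodicity}

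\subsection{Homological stability for an open target manifold}
Suppose that $M$ is open. By Proposition \ref{prop:gr}, and since $\psi$ is a
quasi-isomorphism on $Q_k$, the cone of $s:E_n\to E_{n+1}$ has a finite
filtration with graded pieces quasi-isomorphic to
\[
Q_k\otimes\mathrm{Cone}\bigl(s:C_*(B_{n-k})\to C_*(B_{n+1-k})\bigr),
\qquad0\le k\le n+1 .
\]
The first factor is $\lambda k$-connective, and the second is
$\lambda(n+1-k)$-connective by Lemma \ref{lem:B}. So the cone is
$\lambda(n+1)$-connective. For $n\ge N$ we have $d<\lambda(n+1)$, and therefore
$s:H_d(\Sub_n)\to H_d(\Sub_{n+1})$ is onto. It is injective by Lemma
\ref{lem:dold}. Part (1) of Theorem \ref{main} follows.\qed

\subsection{Periodicity for a closed target manifold}\label{sec:closed}
From now on $R$ is a field. Let $\Gamma$ be the divided power algebra over $R$,
with basis $t^{[j]}$ for $j\ge0$ and product
$t^{[i]}t^{[j]}=\binom{i+j}it^{[i+j]}$. By \eqref{eq:divided}, the sum of dual
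complexes $\mathcal E=\bigoplus_nE_n^\vee$ is a complex of $\Gamma$-modules, in
which $t^{[j]}$ acts by the dual of $\tau_j$. We call $n$ the \emph{weight}, so
that $t^{[j]}$ has weight $j$ and degree $0$. By \eqref{eq:unordered}, the
cohomology of $\mathcal E$ is the $\Gamma$-module $\bigoplus_nH^*(\Sub_n)$.

\begin{prop}\label{prop:free}
There is a weight-preserving quasi-isomorphism of complexes of $\Gamma$-modules
\[
f:(\Gamma\otimes W,\partial)\longrightarrow\mathcal E,
\]
where $W=\bigoplus_{w\ge0}W_w$ is a bigraded vector space whose part $W_w$ of
weight $w$ lies in degrees $\ge\lambda w$.
\end{prop}

\begin{proof}
Let $\mathcal E_k\subset\mathcal E$ be the subcomplex of $\Gamma$-modules
formed by the cochains that vanish on the $E_n^{\ge k+1}$. Thus
$\mathcal E_{-1}=0$. By Proposition \ref{prop:gr}, the cohomology of
$\mathcal E_k/\mathcal E_{k-1}$ in weight $n$ is dual to
\[
A_n=H_*(Q_k)\otimes H_*(B_{n-k}).
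\]
Apply Lemma \ref{lem:dold} to the maps $1\otimes s$ and $1\otimes\tau_j$. The
dual of $\Phi_n$ is the map $(v_w)_w\mapsto\sum_wt^{[n-w]}v_w$. Hence
$H^*(\mathcal E_k/\mathcal E_{k-1})$ is the free $\Gamma$-module on
$\bigoplus_w\ol A{}_w^\vee$. By Proposition \ref{prop:Q} and Lemma \ref{lem:B},
$\ol A_w$ lies in degrees $\ge\lambda k+\lambda(w-k)=\lambda w$.

We now attach these generators in the usual way. Suppose that we have a
quasi-isomorphism $f:\mathcal M_{k-1}\to\mathcal E_{k-1}$ from a complex of
free $\Gamma$-modules, starting with $\mathcal M_{-1}=0$. Choose a homogeneous
basis of $\bigoplus_w\ol A{}_w^\vee$, and represent each basis element $v$ by a
cochain $a\in\mathcal E_k$. Its coboundary $\partial a$ is a cocycle of
$\mathcal E_{k-1}$. After changing $a$ by an element of $\mathcal E_{k-1}$, we
therefore have $\partial a=f(b)$ for a cocycle $b\in\mathcal M_{k-1}$. Put
\[
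\mathcal M_k=\mathcal M_{k-1}\oplus\bigoplus_v\Gamma v,\qquad
\partial v=b,\qquad f(v)=a .
\]
By construction,
$\mathcal M_k/\mathcal M_{k-1}\to\mathcal E_k/\mathcal E_{k-1}$ is a
quasi-isomorphism. By the five lemma, so is $\mathcal M_k\to\mathcal E_k$. In
weight $n$ the process stops at $k=n$, so the union of the $\mathcal M_k$ is
the required complex.
\end{proof}

For $v\in W_w$, write $\partial v=\sum_{j=0}^wt^{[j]}\delta_jv$ with
$\delta_jv\in W_{w-j}$. Put $V=\bigoplus_{w\le N}W_w$. Then $\Gamma\otimes V$
is a subcomplex of $\Gamma\otimes W$. It contains everything in degrees
$\le d=\lambda N$, so it has the same $H^d$.

For $n\ge N$, identify $V$ with the weight $n$ part of $\Gamma\otimes V$ by
sending $v\in W_w$ to $t^{[n-w]}v$. We obtain
\begin{equation}\label{eq:small}
H^d(\Sub_n)\cong H^d(V,\partial_n),\qquad
\partial_nv=\sum_{j=0}^w\binom{n-w+j}j\,\delta_jv\quad(v\in W_w,\ w\le N).
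\end{equation}
Neither $V$ nor the maps $\delta_j$ depend on $n$. For any $T\ge1$, the
transfer $t^{[T]}$ is induced by the chain map
\begin{equation}\label{eq:transfer}
(V,\partial_n)\to(V,\partial_{n+T}),\qquad
v\longmapsto\binom{n-w+T}T\,v\quad(v\in W_w,\ w\le N).
\end{equation}

Now let $R=\F_\ell$, and let $T>N$ be a power of $\ell$. The identity
$(1+x)^{a+T}=(1+x)^a(1+x^T)$ in $\F_\ell[x]$ shows that
$\binom{a+T}j\equiv\binom aj \pmod \ell$ for $j<T$. Only indices $j\le N$ occur
in \eqref{eq:small}, so
\[
\partial_{n+T}=\partial_n\qquad\text{for all }n\ge N .
\]
We may therefore drop the binomial factors from \eqref{eq:transfer} and still
have a chain map, namely the identity of $V$. The induced isomorphism
$H^d(\Sub_n)\to H^d(\Sub_{n+T})$ is what we call the \emph{normalized
transfer}. When these factors are prime to $\ell$, the map \eqref{eq:transfer}
is itself an isomorphism of complexes. Part (2) of Theorem \ref{main}
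follows.\qed

\subsection{Rational coefficients}
Let $R=\Q$ and $T=1$. The map \eqref{eq:transfer} multiplies $W_w$ by $n-w+1$,
which is nonzero because $w\le N\le n$. So it is an isomorphism of complexes,
and part (3) of Theorem \ref{main} follows.\qed

\subsection*{Open questions}
For configurations of points, the period can be taken to be $\ell$ in every
degree \cite{KM16}. Gu\`es asks whether this holds for all $P$, and we do not
settle this. By \eqref{eq:small}, it would be enough to find a complex as in
Proposition \ref{prop:free} with $\delta_j=0$ for $j\ge\ell$.

\end{document}
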